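\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\as}{\operatorname{as}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Israel--Stewart fluids in a container]{Global wellposedness of the Israel--Stewart equations with no-slip boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L50, 35L60, 35Q75, 76Y05}
\keywords{Relativistic viscous fluid, Israel--Stewart system, characteristic boundary, symmetrizer, global existence, exponential decay}

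\begin{document}
\begin{abstract}
We solve the initial boundary value problem for the nonlinear Israel--Stewart equations with shear and bulk viscosity in a smooth bounded domain of $\R^3$ with no-slip walls. For smooth compatible data near an equilibrium, the solution is unique, exists for all times, depends continuously on the data, and converges exponentially to a state of rest. We assume no symmetry and no relation between the transport coefficients. For this class of fluids, the result answers a question raised by Kreiss, Nagy, Ortiz and Reula in 1997. The proof rests on a differential symmetrizer for the acoustic matrix, which is built from two divergences of the momentum equation.
\end{abstract}
\maketitle

\section{Introduction}

Viscous relativistic matter, such as the quark--gluon plasma, is usually described by equations of Israel--Stewart type, in which the viscous stresses are independent fields obeying relaxation laws, see \cite{BRSSS,DNMR,IS}. In the absence of boundaries their local theory is now well developed. With bulk viscosity alone the system is symmetric hyperbolic \cite{BDN}. With shear viscosity, local solutions were first constructed in Gevrey type classes \cite{BDHNR}, and recently in Sobolev spaces under algebraic conditions on the state \cite{CSBDN}. For symmetric hyperbolic theories of dissipative fluids on a flat torus, Kreiss, Nagy, Ortiz and Reula proved global existence and exponential decay near equilibrium. They asked for a similar result when the fluid fills a bounded region and satisfies physically relevant boundary conditions, see Sections~II and~IV of \cite{KNOR}.

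For the compressible Navier--Stokes equations this is a classical theorem of Matsumura and Nishida \cite{MN}. For the nonlinear Israel--Stewart system with shear viscosity in a three-dimensional container, we are not aware even of a local existence theorem. Linear planar flows of a relativistic fluid between two walls are studied in \cite{GSD}, and a vacuum boundary without shear viscosity in \cite{Zhong}. For the nonrelativistic equations with stress relaxation, the papers \cite{HuLi} and \cite{HuYuan} treat walls in one dimension and in spherical symmetry. The general theory does not cover our problem. The wall is characteristic, and the speeds of the two shear waves coincide at equilibrium but split away from it. The results of \cite{Gues,Secchi} on characteristic boundaries and of \cite{MZ} on variable multiplicities concern symmetric systems, whereas the shear stress makes the acoustic matrix nonsymmetric.

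In this work we consider a fluid in Minkowski space with signature $(-,+,+,+)$, filling a bounded domain $\Omega\subseteq\R^3$ with smooth boundary. Its state consists of the four-velocity $u$, the energy density $\rho$, the particle density $n$, the bulk stress $\Pi$, and the shear stress $\pi$. The latter is a symmetric trace-free tensor on the rest space $u^\perp$. We identify tensors on $u^\perp$ with $3\times3$ matrices and write $M^\circ$ for the symmetric trace-free part of the restriction of a tensor $M$ to $u^\perp$. Let $\Delta^{\mu\nu}$ be the projection onto $u^\perp$, $\nabla_u=u^\mu\partial_\mu$, and $\theta=\partial_\mu u^\mu$. The shear $\sigma$ and the vorticity $\varpi$ are the symmetric trace-free and the antisymmetric part of the gradient of $u$ on $u^\perp$. Given a smooth pressure law $P=P(\rho,n)$, the conservation laws read
\begin{equation}\label{eq:cons}
\begin{aligned}
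\nabla_u n+n\theta&=0,\\
\nabla_u\rho+(\rho+P+\Pi)\theta+\pi:\sigma&=0,\\
(\rho+P+\Pi)\nabla_u u^\mu+\Delta^{\mu\nu}\partial_\nu(P+\Pi)+\Delta^\mu_\nu\partial_\alpha\pi^{\alpha\nu}&=0.
\end{aligned}
\end{equation}
They are closed by the relaxation laws
\begin{equation}\label{eq:relax}
\begin{aligned}
\tau_\Pi\nabla_u\Pi+\Pi={}&-\zeta\theta-\lambda_1\Pi\theta-\lambda_2\,\pi:\sigma+\lambda_8\Pi^2+\lambda_9\,\pi:\pi,\\
\tau_\pi(\nabla_u\pi)^\circ+\pi={}&-2\eta\sigma-\lambda_3\Pi\sigma-(\lambda_4\theta+\lambda_5\,\pi:\sigma)\pi\\
&-\lambda_6(\pi\sigma)^\circ-\lambda_7(\pi\varpi)^\circ+\lambda_{10}\Pi\pi+\lambda_{11}(\pi^2)^\circ .
\end{aligned}
\end{equation}
All coefficients are smooth functions of $(\rho,n,\Pi,\pi:\pi,\det\pi)$. This class contains the models of \cite{BDHNR,CSBDN}, and it also allows for a coupling to the vorticity. As in these papers, there is no heat conduction or particle diffusion. Writing $u=(1-|V|^2)^{-1/2}(1,V)$, we impose the no-slip condition
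\begin{equation}\label{eq:bc}
V=0\qquad\text{on }\partial\Omega .
\end{equation}
We fix a constant state of rest with densities $\bar\rho,\bar n$ and $\Pi=0$, $\pi=0$. Our only structural assumption is that, at this state,
\begin{equation}\label{eq:ass}
h:=\rho+P>0,\qquad K:=n\,\partial_nP+h\,\partial_\rho P>0,\qquad \eta,\ \zeta,\ \tau_\pi,\ \tau_\Pi>0 .
\end{equation}
The coefficients $\lambda_j$ are arbitrary, and bulk viscosity may also be absent, see Remark~\ref{rem:final}. For smooth compatible data close to the reference state, Theorem~\ref{thm:main} states that
\begin{enumerate}
\item the problem \eqref{eq:cons}--\eqref{eq:bc} has a unique smooth local solution,
\item this solution is global and tends exponentially to a state of rest with constant pressure,
\item it depends continuously on the data.
\end{enumerate}
We do not treat large data or heat-conducting fluids, and we have not optimized the number of derivatives in the smallness conditions.

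In Lagrangian coordinates the displacement solves a second order system $L\ph=f$ with Dirichlet conditions, where $f$ is a memory term. Such reductions are familiar from elasticity and viscoelasticity, see \cite{DH,Renardy,RHN}. The main point is the energy estimate for the nonsymmetric operator $L$. Schnaubelt and Spitz \cite{SS,Spitz} adjoined a coefficient-dependent divergence of the Maxwell system to that system in order to recover normal derivatives. We use this device for a different purpose. The two scalar equations $\div L\ph=\div f$ and $\div(\pi L\ph)=\div(\pi f)$ allow us to cancel the antisymmetric part of the symbol exactly. In this way Proposition~\ref{prop:sym} produces a second order \emph{differential} operator $Q$ such that $QL$ has a symmetric principal symbol and $Q=\partial_t^2$ at equilibrium. As $Q$ is local, it can be used up to the wall in the multiplier method of Leray and G\aa rding \cite{Garding,Leray}. The resulting boundary terms are small but have no sign. We control them by a Rellich identity, cf.\ \cite{LLT}, together with an estimate in the elliptic frequency region as in \cite{Sakamoto}.

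For global existence we show that high norms grow at an arbitrarily small exponential rate, while the $L^2$-norm of the dissipated fields decays at a fixed rate. Interpolation then closes the argument, in the spirit of the two-tier energy method of \cite{GT}.

Section~\ref{sec:not} fixes the notation, and Section~\ref{sec:lag} contains the Lagrangian system and its symmetrizer. The linear problem is estimated in Section~\ref{sec:apriori} and solved in Section~\ref{sec:lin}. Local solutions of the nonlinear system are constructed in Section~\ref{sec:loc}, and the main theorem is proved in Section~\ref{sec:glob}. The appendix provides the decay in $L^2$.

\section{Function spaces and compatibility conditions}\label{sec:not}

\textbf{Standing notation:} We write $\partial_0=\partial_t$ and $D=(\partial_t,\nabla)$. Repeated indices are summed, where $a,b,\mu$ run from $0$ to $3$. The outer unit normal of $\Omega$ is called $\nu$. For $T\le\infty$ we set $\Omega_T=(-\infty,T)\times\Omega$ and $\Sigma_T=(-\infty,T)\times\partial\Omega$. For $T<\infty$, the space $\cC_T$ consists of the functions in $C^\infty(\overline{\Omega_T})$ which vanish for all sufficiently negative $t$. Except in the appendix, the symbols $h$, $K$, $\tau_\pi$, $\tau_\Pi$ and
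\[
G=\eta/\tau_\pi,\qquad Z=\zeta/\tau_\Pi,\qquad \kappa=K+Z+G/3
\]
denote the values at the reference state. The constants hidden in $\lesssim$ may depend on $\Omega$, on the equations and on the order of differentiation. They never depend on $T$.

For $\gamma>0$ we use the weighted spaces $H^m_\gamma$ on $\Omega_T$, and we put
\[
\|v\|_m^2=\sum_{|\alpha|\le m}\|e^{-\gamma t}\partial^\alpha v\|_{L^2(\Omega_T)}^2,\qquad
|v|_\Sigma=\|e^{-\gamma t}v\|_{L^2(\Sigma_T)} .
\]
Here $\alpha$ includes time derivatives. The space $L^2_\gamma H^r$ is defined analogously, using only spatial derivatives up to order $r$. Integration by parts in time yields
\begin{equation}\label{eq:hardy}
\gamma\|v\|_m\le\|\partial_tv\|_m .
\end{equation}
For $c\ge0$, the operator $(\partial_t+c)^{-1}$ is the convolution with $e^{-ct}1_{t>0}$. Both this operator and $\partial_t(\partial_t+c)^{-1}$ are bounded on $H^m_\gamma$. We need the following weighted Moser inequalities, cf.\ \cite{Gues}.

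\begin{lem}\label{lem:moser}
Let $\gamma\ge\gamma_*>0$ and $g,g_1,g_2\in\cC_T$, where $g$ takes values in a fixed ball around $0$. Let $\Phi$ be smooth on the closure of this ball and vanish at $0$ to order $j\in\{1,2\}$. For $|\alpha|+|\beta|\le m$ we have
\[
\|\partial^\alpha g_1\,\partial^\beta g_2\|_0\lesssim\|g_1\|_\infty\|g_2\|_m+\|g_2\|_\infty\|g_1\|_m,\qquad
\|\Phi(g)\|_m\lesssim\|g\|_\infty^{j-1}\|g\|_m ,
\]
with constants depending on $\gamma_*$ but not on $\gamma$.
\end{lem}
\begin{proof}
Cover $\Omega_T$ with bounded overlap by uniformly Lipschitz subsets of size $\min\{1,1/\gamma\}$. On each of them the weight is comparable to a constant. Apply the usual Moser inequalities after rescaling to unit size, and sum the squares. The lower order terms $\gamma^{m-|\alpha|}\|\partial^\alpha g\|_0$ caused by the rescaling are bounded by $\|g\|_m$ because of \eqref{eq:hardy}.
\end{proof}

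We represent $\pi$ in the orthonormal frame $(\mathbf e_1,\mathbf e_2,\mathbf e_3)$ of $u^\perp$ which is obtained from the standard basis by the boost with velocity $V$. Our unknown is
\[
U=(V,W),\qquad W=(\rho-\bar\rho,\,n-\bar n,\,\Pi,\,\pi)\in\R^8,
\]
so that $U=0$ is the reference state. The equations \eqref{eq:cons} and \eqref{eq:relax} have the form
\begin{equation}\label{eq:euler}
\mathsf A^\mu(U)\partial_\mu V+\mathsf B^\mu(U)\partial_\mu W=0,\qquad
\nabla_uW=\mathsf N^\mu(U)\partial_\mu V+\mathsf R(U)
\end{equation}
with smooth coefficients. The first equation lists the frame components of the momentum equation, and $\mathsf R(U)$ is a smooth multiple of $(\Pi,\pi)$. The linearization at $U=0$ is
\begin{equation}\label{eq:lin}
\begin{gathered}
h\partial_tV+\nabla(P+\Pi)+\div\pi=0,\qquad \partial_t\rho=-h\div V,\qquad \partial_tn=-\bar n\div V,\\
\partial_t\Pi+\Pi/\tau_\Pi=-Z\div V,\qquad \partial_t\pi+\pi/\tau_\pi=-2G(\nabla V)^\circ ,
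\end{gathered}
\end{equation}
and it implies $\partial_tP=-K\div V$. Hence \eqref{eq:euler} can be solved for $\partial_tU$ if $U$ is small. A small initial value $U_0\in C^\infty(\overline\Omega)$ therefore determines formal time derivatives $(V_j,W_j)$ at $t=0$, which are smooth functions of the derivatives of $U_0$ up to order $j$. We call $U_0$ \emph{compatible} if
\begin{equation}\label{eq:cc}
V_j=0\quad\text{on }\partial\Omega\qquad\text{for all }j\ge0 .
\end{equation}
This condition is necessary for the existence of a smooth solution. It holds, for instance, if $U_0$ vanishes near $\partial\Omega$.

\section{Lagrangian coordinates and symmetrization}\label{sec:lag}

Let $x=y+\ph(t,y)$ be the flow of $V$, and regard $V=\partial_t\ph$ and $W$ as functions of $(t,y)$. We set
\[
z=(D\ph,W).
\]
The Eulerian derivatives become $\Lambda_\mu^a\partial_a$, where $\Lambda$ is a smooth function of $D\ph$ with $\Lambda(0)=I$, and $\nabla_u$ becomes $u^0\partial_t$. Allowing for a smooth force $F=(F_1,F_2)$ with compact support in time, we obtain the system
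\begin{equation}\label{eq:lag}
\left\{\begin{aligned}
A^a(z)\partial_a\partial_t\ph+B^a(z)\partial_aW&=F_1&&\text{on }\Omega_T,\\
\partial_tW-N^a(z)\partial_a\partial_t\ph-R(z)&=F_2&&\text{on }\Omega_T,\\
\ph&=0&&\text{on }\Sigma_T,
\end{aligned}\right.
\end{equation}
where $A^a=\mathsf A^\mu\Lambda^a_\mu$, $B^a=\mathsf B^\mu\Lambda^a_\mu$, $N^a=\mathsf N^\mu\Lambda^a_\mu/u^0$ and $R=\mathsf R/u^0$. A \emph{solution} of \eqref{eq:lag} is always required to belong to $\cC_T$. The force serves to encode the initial data.

\begin{lem}\label{lem:borel}
Let $r\ge1$, let $\eps>0$ be small, and let $U_0$ be compatible with $\|U_0\|_{C^{2r+1}}\le\eps$. Then there are a force $F$ supported in $-1\le t\le0$ and a solution of \eqref{eq:lag} on $\Omega_0$ such that
\[
\|z\|_{C^r(\Omega_0)}+\|F\|_{C^{r-1}}\lesssim\eps ,
\]
and such that the following holds. Each smooth solution of \eqref{eq:cons}--\eqref{eq:bc} on $[0,T]$ with $U(0)=U_0$ yields an extension of this solution to $\Omega_T$. Conversely, each extension with small $\nabla\ph$ arises in this way. For fixed $\eps$, the force stays bounded in $C^\infty$ if $U_0$ does.
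\end{lem}
\begin{proof}
Let $(\ph_j,W_j')$ be the formal time derivatives of $(\ph,W)$ at $t=0$ in Lagrangian coordinates. We have $\ph_0=0$, and $\ph_{j+1}$ is the formal value of $(\partial_t+V\cdot\nabla)^jV$. Thus all $\ph_j$ vanish on $\partial\Omega$ by \eqref{eq:cc}. Take a cutoff $\chi$ supported in $(-1,1)$ and equal to $1$ near $0$, and form the Borel sum
\[
(\ph,W)=\sum_{j\ge0}\chi(t/\eps_j)\frac{t^j}{j!}(\ph_j,W_j').
\]
We choose $\eps_j=1$ for $j\le r+1$. These terms contribute $O(\eps)$ to the $C^r$-norm of $z$. For $j\ge r+2$ we choose $\eps_j\le 1$ so small that the $j$th term has norm at most $2^{-j}\eps$ in $C^{j-1}$. This can be done uniformly on bounded sets of data. The residual of the sum in \eqref{eq:lag} vanishes to infinite order at $t=0$. Let $F$ be this residual for $t\le0$ and zero for $t\ge0$.

The Lagrangian form of a smooth solution with initial value $U_0$ has the same Taylor series at $t=0$, so it gives a smooth extension. Conversely, if $\ph$ vanishes on $\partial\Omega$ and has a small gradient, then $y\mapsto y+\ph(t,y)$ is a diffeomorphism of $\overline\Omega$, and one can return to Eulerian coordinates.
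\end{proof}

The second equation in \eqref{eq:lag} seems to lose a derivative. To avoid this loss we introduce
\begin{equation}\label{eq:Y}
Y_a=\partial_aW-N^b(z)\partial_a\partial_b\ph .
\end{equation}
By \eqref{eq:lin} we have $R(z)=-\Gamma W+O(|z|^2)$, where $\Gamma$ acts as $0$ on the densities, as $1/\tau_\Pi$ on $\Pi$, and as $1/\tau_\pi$ on $\pi$. The third derivatives of $\ph$ cancel in
\[
\partial_tY_a=(\partial_aN^b)\partial_b\partial_t\ph-(\partial_tN^b)\partial_a\partial_b\ph+\partial_aR+\partial_aF_2 .
\]
The second equation in \eqref{eq:lag} therefore implies
\begin{equation}\label{eq:Yt}
(\partial_t+\Gamma)Y_a=-\Gamma N^b(0)\partial_a\partial_b\ph+q_a(z,Dz)+\partial_aF_2 ,
\end{equation}
where $q_a$ is smooth and vanishes to second order at $0$. The first equation is equivalent to
\begin{equation}\label{eq:wave}
L(z,\partial)\ph=F_1-B^a(z)Y_a,\qquad L(z,k):=k_0A^a(z)k_a+B^a(z)k_a\,N^b(z)k_b .
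\end{equation}
We write $L(z,\partial)=L^{ab}(z)\partial_a\partial_b$. At $z=0$ this is the Lam\'e operator
\[
L_0=h\partial_t^2-G\Delta-\kappa\nabla\div .
\]
The next result is the key to our analysis.

\begin{prop}\label{prop:sym}
For $z$ near $0$ there are quadratic forms $Q(z,k)$ and $\tilde Q(z,k)$ in $k\in\R^4$, with values in $\R^{3\times3}$ and smooth in $z$, such that $QL$ and $\tilde QL^T$ are symmetric matrices and $Q(0,k)=\tilde Q(0,k)=k_0^2I$.
\end{prop}
\begin{proof}
I) We first compute $L$ in the rest frame, cf.\ the characteristic matrix in \cite{BDHNR}. Set $\hat k_\mu=\Lambda^a_\mu k_a$, $\omega=u^\mu\hat k_\mu=u^0k_0$ and $\xi_j=\mathbf e_j^\mu\hat k_\mu$. Then $(\omega,\xi)$ is linear in $k$, and it equals $k$ if $z=0$. By continuity we may assume that $\omega\ne0$. For $X_0\in\R^3$, the vector $u^0L(z,k)X_0$ is the left-hand side of the momentum equation at a point where the Eulerian derivatives are
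\[
\partial_\mu V=\omega\hat k_\mu X_0,\qquad \partial_\mu W=\hat k_\mu\,\mathsf N^a\hat k_aX_0 .
\]
These derivatives satisfy the second equation in \eqref{eq:euler} with $\mathsf R$ omitted. Moreover, $\partial_\mu u=\omega\hat k_\mu X$ for a vector $X\in u^\perp$ with frame components $E(V)X_0$, where the matrix $E$ is smooth and $E(0)=I$. It follows that
\[
\theta=\omega\,\xi\cdot X,\quad \sigma=\omega(\xi X^T)^\circ,\quad \varpi=\tfrac\omega2(\xi X^T-X\xi^T),\quad \pi:\sigma=\omega\,\pi\xi\cdot X .
\]
Write $\partial_\mu\rho=\hat k_\mu\dot\rho$, and likewise for the other fields, so that $\nabla_u\rho=\omega\dot\rho$. We divide the first two equations in \eqref{eq:cons} and the principal parts of \eqref{eq:relax} by $\omega$. This shows that $\dot P+\dot\Pi$ is a linear combination of $\xi\cdot X$ and $\pi\xi\cdot X$, and that the restriction $\dot\pi^\circ$ of $\dot\pi$ to $u^\perp$ is a linear combination of
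\[
(\xi X^T)^\circ,\quad (\pi\xi X^T)^\circ,\quad (\pi X\xi^T)^\circ,\quad (\xi\cdot X)\pi,\quad (\pi\xi\cdot X)\pi .
\]
The coefficients are smooth scalar functions of the state. Differentiating $u_\alpha\pi^{\alpha\beta}=0$, we find $u_\alpha\dot\pi^{\alpha\beta}=-\omega(\pi X)^\beta$. The last term of the momentum equation thus equals $\dot\pi^\circ\xi+\omega^2\pi X$. Consequently $u^0L=\cL E$, where
\[
\cL X=\omega^2(\rho+P+\Pi)X+\omega^2\pi X+(\dot P+\dot\Pi)\xi+\dot\pi^\circ\xi .
\]
From now on we abbreviate $\xi^{j}=\pi^j\xi$ and $m_j=\xi\cdot\pi^j\xi$. Applying the five matrices above to $\xi$, we obtain
\begin{equation}\label{eq:struct}
\cL=a_0I+a_1\pi+\sum_{i,j=0}^1c_{ij}\,\xi^{i}(\xi^{j})^T .
\end{equation}
Here $a_0$ and $a_1$ are scalar quadratic forms in $(\omega,\xi)$, and the scalars $c_{ij}$ depend only on the state. At $z=0$ we have $a_0=h\omega^2-G|\xi|^2$ and $c_{00}=-\kappa$.

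\smallskip
II) Put $\as(M)=M-M^T$, $x\wedge y=xy^T-yx^T$ and $J=\xi^1\wedge\xi^0$. Then
\[
\as(\cL)=c\,J,\qquad c:=c_{10}-c_{01}.
\]
The symbols of the two divergences mentioned in the introduction are
\begin{align*}
(\xi^0)^T\cL&=\beta_1(\xi^0)^T+(a_1+c_{01}m_0+c_{11}m_1)(\xi^1)^T,\\
(\xi^1)^T\cL&=b_0(\xi^0)^T+(a_0+b_1)(\xi^1)^T+a_1(\xi^2)^T,
\end{align*}
with $\beta_1=a_0+c_{00}m_0+c_{10}m_1$ and $b_j=c_{0j}m_1+c_{1j}m_2$. Setting $y=c_{00}\xi^0+c_{01}\xi^1$, we deduce
\begin{align*}
\as\big(\xi^1(\xi^0)^T\cL\big)&=\beta_1J,\\
\as\big(y(\xi^1)^T\cL\big)&=\big(c_{01}b_0-c_{00}(a_0+b_1)\big)J+a_1\,y\wedge\xi^2 .
\end{align*}
Since $\pi$ is trace-free, the Cayley--Hamilton theorem gives $\xi^3=\frac12(\pi:\pi)\xi^1+(\det\pi)\xi^0$. Hence
\[
\as(\pi^2\cL)=\xi^2\wedge y+\xi^3\wedge(c_{10}\xi^0+c_{11}\xi^1)=\xi^2\wedge y+dJ,
\]
where $d=\frac12c_{10}\,\pi:\pi-c_{11}\det\pi$. The terms containing $\xi^2$ cancel in
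\[
\as\big((y(\xi^1)^T+a_1\pi^2)\cL\big)=-\beta_2J,\qquad \beta_2:=c_{00}(a_0+b_1)-c_{01}b_0-da_1 .
\]
So the quadratic forms
\[
\mathcal Q_1=\beta_1I-c\,\xi^1(\xi^0)^T,\qquad \mathcal Q_2=\beta_2I+c\big(y(\xi^1)^T+a_1\pi^2\big)
\]
make $\mathcal Q_1\cL$ and $\mathcal Q_2\cL$ symmetric.

\smallskip
III) At $z=0$ we have $\mathcal Q_1=(h\omega^2-(G+\kappa)|\xi|^2)I$ and $\mathcal Q_2=-\kappa(h\omega^2-G|\xi|^2)I$. The combination
\[
\mathcal Q=-\frac{G}{\kappa h}\mathcal Q_1-\frac{G+\kappa}{\kappa^2h}\mathcal Q_2
\]
thus equals $\omega^2I$ at $z=0$, and we can take $Q=E^T\mathcal Q$. The matrix $\cL^T$ also has the form \eqref{eq:struct}. If $\tilde{\mathcal Q}$ is the corresponding symmetrizer, then $\tilde Q=\tilde{\mathcal Q}(E^T)^{-1}$ has the asserted properties.
\end{proof}

The number $c$ does not vanish in general, not even at equilibrium. For a conformal fluid with $P=\rho/3$, $\lambda_4=4\tau_\pi/3$ and all other $\lambda_j=0$, one finds $c_{10}=-4/3$ and $c_{01}=-1/3$.

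\section{Energy estimates for the linear problem}\label{sec:apriori}

In this section we take $T=\infty$ and $\gamma\ge1$, and the constants do not depend on $\gamma$. Let $z$ be any smooth function on $\R\times\overline\Omega$ with compact support and
\[
\delta:=\|z\|_{C^1}\le\delta_0 .
\]
The number $\delta_0\in(0,1]$ depends only on $\Omega$ and the equations, and it will be decreased finitely many times. We abbreviate $L=L(z,\partial)$ and denote by $\cA=L^{ij}(z)\partial_i\partial_j$ its purely spatial part. For functions $\psi$ on $\Omega$ which vanish on $\partial\Omega$, we have
\begin{equation}\label{eq:ell}
\|\psi\|_{H^2}\lesssim\|\cA\psi\|_{L^2},\qquad
\|\psi\|_{H^{r+2}}\lesssim\sum_{|\beta|\le r}\|\cA\nabla^\beta\psi\|_{L^2}+\|\psi\|_{H^{r+1}} .
\end{equation}
The first estimate is a perturbation of the one for the Lam\'e operator. For the second, one applies the first to tangential derivatives of $\psi$ and then solves successively for the normal derivatives in $\cA\nabla^\beta\psi$. In particular, $\delta_0$ does not depend on $r$.

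We start with a local identity which says that $\partial_tv$ obeys the conservation laws of $L_0$ up to small errors.

\begin{lem}\label{lem:id}
Let $v$ be locally in $H^3$, $f=Lv$, $w=\partial_tv$, and $\mu\in\{0,1,2,3\}$. Then
\begin{equation}\label{eq:id}
\partial_\mu w\cdot L_0w=\partial_\mu w\cdot\partial_tf+\partial_a\mathcal F^a_\mu+\mathcal E_\mu ,
\end{equation}
where $\mathcal F^a_\mu$ is a quadratic form in $D^2v$ and
\[
|\mathcal F^a_\mu|\lesssim\delta|D^2v|^2,\qquad |\mathcal E_\mu|\lesssim\delta|D^2v|\,(|D^2v|+|Df|).
\]
\end{lem}
\begin{proof}
By density we can take $v$ smooth. For scalar functions $g_1,g_2$ we have
\[
\partial_\mu\partial_ag_1\,\partial_bg_2-\partial_\mu\partial_bg_1\,\partial_ag_2=\partial_a(\partial_\mu g_1\,\partial_bg_2)-\partial_b(\partial_\mu g_1\,\partial_ag_2).
\]
Let $|\alpha|=|\beta|=2$. Applying this formula to first derivatives of $v$, we see that $\partial_\mu\partial^\alpha v_i\,\partial^\beta v_j$ depends only on $\alpha+\beta$, up to divergences of quadratic forms in $D^2v$. Consider constant matrices $H^{\alpha\beta}$ such that the polynomial $\sum H^{\alpha\beta}k^{\alpha+\beta}$ has symmetric values. Then
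\[
\sum_{\alpha,\beta}\partial_\mu\partial^\alpha v\cdot H^{\alpha\beta}\partial^\beta v
\]
is such a divergence, and the quadratic forms can be chosen to depend linearly on $H$. Indeed, one can collect all terms with the same $\alpha+\beta$ into one term with a symmetric matrix $H$. By the above observation, this term can be replaced by $\frac12\partial_\mu(\partial^\alpha v\cdot H\partial^\beta v)$.

Let $Q^\alpha$ and $L^\beta$ be the coefficients of $Q$ and $L$. Proposition~\ref{prop:sym} allows us to take $H^{\alpha\beta}=Q^\alpha(z)L^\beta(z)-Q^\alpha(0)L^\beta(0)$, which is $O(\delta)$ in $C^1$. We write $\equiv$ for equality up to terms $\partial_a\mathcal F^a+\mathcal E$ as in the statement. It follows that
\[
Q(z,\partial)^T\partial_\mu v\cdot f\equiv\partial_t^2\partial_\mu v\cdot L_0v .
\]
The coefficients of $Q(z,\partial)^T-\partial_t^2$ are also $O(\delta)$ in $C^1$. Moving $\partial_\mu$ onto $f$, we infer $(Q(z,\partial)^T-\partial_t^2)\partial_\mu v\cdot f\equiv0$, and so $\partial_t\partial_\mu w\cdot(f-L_0v)\equiv0$. Since $|f-L_0v|\lesssim\delta|D^2v|$, we can finally move $\partial_t$ onto the second factor.
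\end{proof}

The fluxes in \eqref{eq:id} involve all second derivatives on the wall, whereas the Rellich identity will only bound $\partial_\nu\partial_tv$. The next lemma fills this gap.

\begin{lem}\label{lem:trace}
Let $v\in H^3_\gamma$ vanish on $\Sigma_\infty$. Then
\[
|D^2v|_\Sigma\lesssim|\partial_\nu\partial_tv|_\Sigma+\|v\|_2+\|Lv\|_1 .
\]
\end{lem}
\begin{proof}
We localize by a partition of unity and flatten the boundary. This changes $Lv$ by first order terms, whose $H^1_\gamma$-norm is bounded by $\|v\|_2$. So we may work on the half-space $\{y_3>0\}$ with an operator $L$ having uniformly Lipschitz coefficients and a uniformly strongly elliptic spatial part $\cA$. For $\psi\in H^2\cap H^1_0$ we then have $\|\psi\|_{H^2}\lesssim\|\cA\psi\|_{L^2}+\|\psi\|_{L^2}$.

Let $(\tau,\xi')$ be dual to $(t,y_1,y_2)$, and put $\lambda=\gamma+i\tau$. Take a smooth function $0\le\chi\le1$ which equals $1$ on $[0,1]$ and $0$ on $[4,\infty)$. For $\eps\in(0,1)$, we define $S$ by letting the Fourier multiplier
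\[
s(\tau,\xi')=\langle\xi'\rangle\,\chi\big(|\lambda|^2\eps^{-2}\langle\xi'\rangle^{-2}\big)
\]
act on $e^{-\gamma t}v$. For fixed $\eps$, these symbols are bounded in $S^1_{1,0}$ uniformly in $\gamma$. The commutator of an operator in this class with a bounded Lipschitz function is bounded on $L^2$, with norm controlled by the Lipschitz norm and finitely many symbol seminorms. This is the Calder\'on--Coifman--Meyer theorem, see Section~4.1 of \cite{Taylor}. Applying it for each $y_3$, we obtain
\[
\|LSv\|_0\le C_\eps(\|Lv\|_1+\|v\|_2).
\]
As $|\lambda|\le2\eps\langle\xi'\rangle$ on the support of $s$, we also have $\|\partial_tDSv\|_0\lesssim\eps\|Sv\|_{L^2_\gamma H^2}$. The function $Sv$ vanishes on the boundary. For a small fixed $\eps$, the elliptic estimate thus yields
\[
|\partial_3Sv|_\Sigma\lesssim\|Sv\|_{L^2_\gamma H^2}\lesssim\|Lv\|_1+\|v\|_2 .
\]
Because $\langle\xi'\rangle\le s+|\lambda|/\eps$, the traces of $\partial_3\partial_1v$ and $\partial_3\partial_2v$ satisfy the asserted bound. The second derivatives without $\partial_3$ vanish on the boundary. The remaining one, $\partial_3^2v$, is given by the equation, since $L^{33}$ is invertible and $|Lv|_\Sigma\lesssim\|Lv\|_1$.
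\end{proof}

\begin{prop}\label{prop:basic}
Let $v\in H^3_\gamma$ vanish on $\Sigma_\infty$. Then
\begin{equation}\label{eq:basic}
\gamma^{1/2}\|v\|_2+|D^2v|_\Sigma\lesssim\|Lv\|_1 .
\end{equation}
\end{prop}
\begin{proof}
Set $f=Lv$ and $w=\partial_tv$. Since $w$ vanishes on the wall, we have
\[
\int_\Omega\partial_tw\cdot L_0w=\frac12\frac{d}{dt}\int_\Omega\big(h|\partial_tw|^2+G|\nabla w|^2+\kappa|\div w|^2\big).
\]
We integrate \eqref{eq:id} for $\mu=0$ against $e^{-2\gamma t}$ and get
\begin{equation}\label{eq:en}
\gamma\|Dw\|_0^2\lesssim\|f\|_1\|v\|_2+\delta\big(\gamma\|v\|_2^2+|D^2v|_\Sigma^2\big).
\end{equation}
Next, extend $\nu$ smoothly to $\overline\Omega$. Integration by parts gives the Rellich identity
\begin{align*}
\int_{\Omega_\infty}e^{-2\gamma t}(\nu\cdot\nabla w)\cdot L_0w={}&-\frac12\int_{\Sigma_\infty}e^{-2\gamma t}\big(G|\partial_\nu w|^2+\kappa|\nu\cdot\partial_\nu w|^2\big)\\
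&+O(\gamma\|Dw\|_0^2).
\end{align*}
Multiplying \eqref{eq:id} by $\nu_\mu$ and summing over $\mu=1,2,3$, we deduce
\[
|\partial_\nu w|_\Sigma^2\lesssim\gamma\|v\|_2^2+\|f\|_1\|v\|_2+\delta|D^2v|_\Sigma^2 .
\]
For small $\delta_0$, Lemma~\ref{lem:trace} now implies $|D^2v|_\Sigma^2\lesssim\gamma\|v\|_2^2+\|f\|_1^2$. Moreover, \eqref{eq:ell} and \eqref{eq:hardy} show that $\|v\|_2\lesssim\|Dw\|_0+\gamma^{-1}\|f\|_1$. We insert both inequalities into \eqref{eq:en} and arrive at
\[
\gamma\|v\|_2^2\lesssim\|f\|_1\|v\|_2+\|f\|_1^2+\delta\gamma\|v\|_2^2 .
\]
The assertion follows for small $\delta_0$.
\end{proof}

The commutators arising at higher order are bounded by
\[
\mathfrak c_m(\ph)=\sum_{a,b}\ \sum_{|\alpha|\ge1,\ |\alpha|+|\beta|\le m-1}\big\|\,|\partial^\alpha(L^{ab}(z))|\,|\partial^\beta D^2\ph|\,\big\|_0 .
\]

\begin{prop}\label{prop:high}
For each $m\ge3$ there is a number $\gamma_m$ such that
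\begin{equation}\label{eq:high}
\gamma^{1/2}\|\ph\|_m\lesssim\|\partial_tL\ph\|_{m-2}+\mathfrak c_m(\ph)
\end{equation}
for all $\gamma\ge\gamma_m$ and all $\ph\in H^{m+1}_\gamma$ vanishing on $\Sigma_\infty$.
\end{prop}
\begin{proof}
Call the right-hand side $\mathcal N$. We have $\|L\partial_t^{m-2}\ph\|_1\lesssim\mathcal N$, so that \eqref{eq:basic} gives $\gamma^{1/2}\|\partial_t^{m-2}\ph\|_2\lesssim\mathcal N$. For $|\alpha|\le m-2$, inequality \eqref{eq:hardy} yields
\[
\gamma\|L\partial^\alpha\ph\|_0\le\|\partial_t(\partial^\alpha L\ph-[\partial^\alpha,L]\ph)\|_0\lesssim\mathcal N .
\]
We now apply \eqref{eq:ell} to $\partial_t^j\ph$ with $r=m-2-j$, successively for $j=m-3,\dots,0$. Every term of $L-\cA$ contains a time derivative and is thus controlled by the previous steps. Therefore $\|\ph\|_m\lesssim\gamma^{-1/2}\mathcal N+\|\ph\|_{m-1}$. The last term is absorbed by means of \eqref{eq:hardy}.
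\end{proof}

In this section we have only used the value $L_0$ at $z=0$ and the existence of $Q$. In view of the symmetrizer $\tilde Q$, the results also hold for $L^T$, and they remain true after reversing time.

\section{Smooth solutions of the linear problem}\label{sec:lin}

We construct solutions by duality, as is customary for hyperbolic boundary value problems, see \cite{BS}.

\begin{theorem}\label{thm:lin}
Let $T<\infty$ and $z,f\in\cC_T$ with $\|z\|_{C^1(\Omega_T)}\le\delta_0$. Then there is a unique $v\in\cC_T$ such that $Lv=f$ on $\Omega_T$ and $v=0$ on $\Sigma_T$. The estimates \eqref{eq:basic} and \eqref{eq:high} hold on $\Omega_T$ for all functions in $\cC_T$ vanishing on $\Sigma_T$.
\end{theorem}
\begin{proof}
We extend $z$ and $f$ smoothly to $\R\times\overline\Omega$, with support in $t\le T+1$, by the operator of \cite{Seeley}. This operator is bounded in $C^1$, $L^2$ and $H^1$. After decreasing $\delta_0$, we can use the previous section. In steps I) to III) the constants may depend on $z$.

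\smallskip
I) Let $\|\cdot\|_m^*$ be the norms with the weight $e^{\gamma t}$ on $\Omega_\infty$. Let $\mathcal T$ be the space of functions which vanish on the wall and for which all these norms are finite. On $\mathcal T$ the map $\partial_t$ has the inverse $\mathcal I=-\int_t^\infty$, whose norm is at most $1/\gamma$. The formal adjoint $L^*$ differs from $L^T$ by a first order operator. Fix a large integer $r$. For $\psi=\partial_t^r\chi$ with $\chi\in\mathcal T$, the Leibniz formula gives
\[
\mathcal I^{r-1}L^*\psi=\partial_tL^*\chi+\sum_{j=1}^r(-1)^j\binom rj\mathcal I^{j-1}L^*_{(j)}\chi ,
\]
where $L^*_{(j)}$ arises from $L^*$ by differentiating the coefficients $j$ times in $t$. Hence
\[
\|\mathcal I^{r-1}L^*\psi-\partial_tL^T\chi\|_1^*\lesssim\|\chi\|_3^* .
\]
We apply \eqref{eq:high} with $m=3$ to $L^T$ with reversed time, noting that $\mathfrak c_3(\chi)\lesssim\|\chi\|_3^*$. For a sufficiently large fixed $\gamma$, it follows that $\|\chi\|_3^*\lesssim\|\mathcal I^{r-1}L^*\psi\|_1^*$. Thus
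\[
|(f,\psi)|=|(\partial_t^rf,\chi)|\le C_f\|e^{\gamma t}\mathcal I^{r-2}L^*\psi\|_{L^2(\R,H^1(\Omega))}\qquad\text{for all }\psi\in\mathcal T .
\]
The Hahn--Banach theorem provides $v\in H^{r-2}_\gamma(\R,H^1(\Omega)')$ with $\langle v,L^*\psi\rangle=(f,\psi)$ for all $\psi\in\mathcal T$.

\smallskip
II) We write $L^*\psi=\cA^*\psi+\partial_t(\mathcal B_1\psi)+\partial_t^2(\mathcal B_0\psi)$ with spatial operators $\mathcal B_j$ of order $j$. Testing with products of functions of $t$ and of $y$, we obtain
\[
\langle v(t),\cA^*(t)\psi\rangle=(f(t),\psi)+\langle\partial_tv(t),\mathcal B_1(t)\psi\rangle-\langle\partial_t^2v(t),\mathcal B_0(t)\psi\rangle
\]
for $\psi\in H^3\cap H^1_0(\Omega)$. For small $\delta_0$, the map $\cA^*(t):H^1_0\to H^{-1}$ is invertible. By elliptic regularity it is an isomorphism $H^{j+2}\cap H^1_0\to H^j$ for all $j\ge-1$, and it is smooth in $t$. The right-hand side above is bounded in terms of $\|\psi\|_{H^2}\lesssim\|\cA^*\psi\|_{L^2}$. Hence $v\in H^{r-4}_\gamma(\R,L^2)$. With this information it is bounded in terms of $\|\psi\|_{H^1}\lesssim\|\cA^*\psi\|_{H^{-1}}$, so that $v\in H^{r-6}_\gamma(\R,H^1_0)$. Now $v(t)$ is a weak solution of an elliptic Dirichlet problem. Each further use of elliptic regularity gains one spatial derivative and costs two time derivatives. Given $m\ge5$, we thus obtain a solution $v\in H^m_\gamma$ if $r$ is large.

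\smallskip
III) For large $|t|$ we have $L=L_0$ and $f=0$, so the energies of $v$ and its time derivatives are constant there. Since $e^{-\gamma t}Dv$ is square integrable, $v$ vanishes for large negative $t$. For large positive $t$, elliptic regularity shows that its derivatives up to order $m-1$ are bounded in $L^2(\Omega)$. Therefore $v$ belongs to $H^{m-1}_\gamma$ for every $\gamma>0$. By \eqref{eq:basic} it does not depend on $m$, and so it is smooth.

\smallskip
IV) Suppose that $v\in\cC_T$ solves the problem with $f=0$. We cut $v$ off in the interval $(T-\eps,T)$, apply \eqref{eq:basic}, and let $\gamma\to\infty$. This shows that $v=0$ for $t<T-\eps$, which proves uniqueness.

By \eqref{eq:hardy}, the norm $\|f\|_1$ is equivalent to $\|e^{-\gamma t}f\|_{H^1}+\gamma\|e^{-\gamma t}f\|_{L^2}$, uniformly in $\gamma\ge1$. Applying the extension operator to $e^{-\gamma t}f$, we thus get an extension of $f$ with comparable norm. The corresponding solution on $\Omega_\infty$ coincides with $v$ on $\Omega_T$. Hence \eqref{eq:basic} holds on $\Omega_T$. The derivation of \eqref{eq:high} from \eqref{eq:basic} is unchanged.
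\end{proof}

For the global theory we need the traces also for small weights.

\begin{cor}\label{cor:hidden}
Let $z$ be as in Theorem~\ref{thm:lin}, $0<\gamma\le1$, and let $v\in\cC_T$ vanish on $\Sigma_T$. Then
\[
|D^2v|_\Sigma+e^{-\gamma T}\|D^2v(T)\|_{L^2(\Omega)}\lesssim\|v\|_2+\|Lv\|_1 .
\]
\end{cor}
\begin{proof}
First let $\gamma=1$. The first term is bounded by \eqref{eq:basic}. Integrating \eqref{eq:id} for $\mu=0$ over $\Omega_T$, we then obtain
\[
e^{-2T}\|D\partial_tv(T)\|_{L^2}^2\lesssim\|Lv\|_1^2+\delta e^{-2T}\|D^2v(T)\|_{L^2}^2 .
\]
By \eqref{eq:ell} we have $\|D^2v(T)\|_{L^2}\lesssim\|D\partial_tv(T)\|_{L^2}+\|Lv(T)\|_{L^2}$, and the trace theorem gives $e^{-T}\|Lv(T)\|_{L^2}\lesssim\|Lv\|_1$. This bounds the second term if $\delta_0$ is small.

For general $\gamma$, take a partition of unity $\chi_j=\chi(\cdot-j)$, $j\in\mathbb Z$, in time. We apply the case $\gamma=1$ to $\chi_jv$, multiply by $e^{(1-\gamma)j}$, and sum the squares. The commutators $[L,\chi_j]v$ are of first order and contribute $\|v\|_2$.
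\end{proof}

From now on $\delta_0$ is fixed.

\section{Local solutions of the nonlinear system}\label{sec:loc}

Let $F$ be a given force. We call a pair $(\ph,W)\in\cC_T$ \emph{admissible} if it satisfies the last two equations in \eqref{eq:lag} and $\|z\|_{C^1(\Omega_T)}<\delta_0$. For such a pair, Theorem~\ref{thm:lin} yields a unique $\ph'\in\cC_T$ with
\begin{equation}\label{eq:iter}
L(z,\partial)\ph'=f:=F_1-B^a(z)Y_a,\qquad \ph'=0\ \text{ on }\Sigma_T .
\end{equation}
By \eqref{eq:wave}, the pair solves \eqref{eq:lag} if and only if $\ph'=\ph$. In this section the constants and the thresholds for $\gamma$ may depend on $\|F\|_{C^1}$, and the constants do not depend on $\gamma$.

\begin{lem}\label{lem:tame}
\begin{enumerate}
\item Let $m\ge3$. For all large $\gamma$, every admissible pair satisfies
\begin{align}
\|z\|_{m-1}&\lesssim\|\ph\|_m+\|F\|_{m-1},\label{eq:tame1}\\
\|\ph'\|_m&\le C_m\gamma^{-1/2}(1+\|D^2\ph'\|_\infty)(\|\ph\|_m+\|F\|_{m-1}).\label{eq:tame2}
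\end{align}
\item For two admissible pairs we have $\|\ph_1'-\ph_2'\|_3\le\frac12\|\ph_1-\ph_2\|_3$ if $\gamma$ exceeds a number depending on the $C^4$-norms of $\ph_j$, $\ph_j'$ and $W_j$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By \eqref{eq:Y} and \eqref{eq:Yt}, the functions $Y_a$, $\partial_tY_a-\partial_aF_2$ and $\partial_tf-\partial_tF_1+B^a(z)\partial_aF_2$ have the form $\Phi(z,Dz)$ with $\Phi(0)=0$. Lemma~\ref{lem:moser} and \eqref{eq:hardy} give
\[
\gamma\|Y\|_{m-2}+\|\partial_tf\|_{m-2}\lesssim\|z\|_{m-1}+\|F\|_{m-1}.
\]
From \eqref{eq:Y} we further get $\|DW\|_{m-2}\lesssim\|\ph\|_m+\|z\|_{m-2}+\|Y\|_{m-2}$. Since $\|z\|_{m-2}\le\gamma^{-1}\|z\|_{m-1}$, estimate \eqref{eq:tame1} follows for large $\gamma$. Lemma~\ref{lem:moser} also shows that
\begin{equation}\label{eq:comm}
\mathfrak c_m(\ph')\lesssim\|z\|_{C^1}\|\ph'\|_m+\|D^2\ph'\|_\infty\|z\|_{m-1}.
\end{equation}
Hence \eqref{eq:high} implies \eqref{eq:tame2}.

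(2) The constants may now depend on the $C^4$-norms. Taking differences in the expressions used above, we find
\begin{align*}
\gamma\|Y_1-Y_2\|_1+\|\partial_t(f_1-f_2)\|_1&\lesssim\|z_1-z_2\|_2,\\
\|D(W_1-W_2)\|_1&\lesssim\|\ph_1-\ph_2\|_3+\|z_1-z_2\|_1+\|Y_1-Y_2\|_1 ,
\end{align*}
where the indices refer to the two pairs. So $\|z_1-z_2\|_2\lesssim\|\ph_1-\ph_2\|_3$ for large $\gamma$. We apply \eqref{eq:high} with $m=3$ to
\[
L(z_1,\partial)(\ph_1'-\ph_2')=f_1-f_2-\big(L(z_1,\partial)-L(z_2,\partial)\big)\ph_2' .
\]
The time derivative of the right-hand side is bounded in $H^1_\gamma$ by $\|z_1-z_2\|_2$, and $\mathfrak c_3(\ph_1'-\ph_2')\lesssim\|\ph_1'-\ph_2'\|_3$. The claim follows.
\end{proof}

\begin{theorem}\label{thm:loc}
\begin{enumerate}
\item Problem \eqref{eq:lag} has at most one admissible solution on $\Omega_T$. It satisfies $\|z\|_{m-1}\lesssim\|F\|_{m-1}$ for all $m\ge3$ and all large $\gamma$.
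\item An admissible solution on $\Omega_{T_0}$ extends to an admissible solution on $\Omega_T$ for some $T>T_0$.
\item If a solution exists for $t<T_*<\infty$ and $\|z\|_{C^1(\Omega_{T_*})}\le\delta_0/2$, then it extends beyond $T_*$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is Lemma~\ref{lem:tame} with $\ph'=\ph$. In the situation of (3), part (1) bounds all derivatives of $z$ up to $T_*$, so that (3) follows from (2).

To show (2), fix a smooth extension $\ph_0$ of the given displacement to $\Omega_{T_0+1}$ which vanishes on the wall. Choose $\gamma$ so large that \eqref{eq:tame2} holds for $m=7$ with $C_7\gamma^{-1/2}\le1/8$. Let $r_0>0$ be a bound for $\|\ph_0\|_7$ and $\|F\|_6$ on $\Omega_{T_0+1}$. For $T\in(T_0,T_0+1]$, let $\mathcal X$ be the set of all $\ph\in\cC_T$ which vanish on $\Sigma_T$, agree with $\ph_0$ on $\Omega_{T_0}$, and satisfy $\|\ph\|_7\le r_0$.

The set $\mathcal X$ is bounded in $C^4$ by Sobolev's embedding. Given $\ph\in\mathcal X$, the second equation in \eqref{eq:lag} is an ordinary differential equation for $W$ with parameter $y$. If $T-T_0$ is small, it has a smooth solution which extends the given one and is bounded in $C^2$, uniformly on $\mathcal X$. Decreasing $T$, we can thus achieve that $\|z\|_{C^1(\Omega_T)}$ stays below a fixed number smaller than $\delta_0$. So $\ph'$ is defined, and it equals $\ph_0$ on $\Omega_{T_0}$ by uniqueness. Sobolev's embedding then gives
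\[
\|D^2\ph'\|_\infty\le1+C_\gamma(T-T_0)\|\ph'\|_7 .
\]
Inserting this bound into \eqref{eq:tame2}, we obtain
\[
\|\ph'\|_7\le\tfrac12r_0+\tfrac14r_0C_\gamma(T-T_0)\|\ph'\|_7 .
\]
Hence $\ph'\in\mathcal X$ if $T-T_0$ is small.

We fix such a time $T$ and set $\ph_{j+1}=\ph_j'$. The norms $\|D^2\ph_j\|_\infty$ are bounded. For each $m$ and a sufficiently large $\gamma$, inequality \eqref{eq:tame2} then yields $\|\ph_{j+1}\|_m\le\frac12(\|\ph_j\|_m+\|F\|_{m-1})$. Thus $\ph_j$, and also $W_j$ by \eqref{eq:tame1}, are bounded in $C^\infty$. By Lemma~\ref{lem:tame}(2) they converge in a low norm, and hence in $C^\infty$. The limit is the desired solution.
\end{proof}

\section{Global wellposedness}\label{sec:glob}

The growth rate $\gamma$ in Theorem~\ref{thm:loc} is large. For small solutions we can make it arbitrarily small, since the memory term in \eqref{eq:wave} is dissipative to leading order.

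\begin{prop}\label{prop:slow}
Let $m\ge3$ and $0<\gamma\le1$. There are $\delta_1,C>0$, independent of $T$, such that every solution of \eqref{eq:lag} with $\delta:=\|z\|_{C^1(\Omega_T)}+\|F\|_{C^1}\le\delta_1$ satisfies
\[
\|z\|_{m-1}\le C\|F\|_{m-1}.
\]
\end{prop}
\begin{proof}
In this proof the constants depend on $\gamma$. We set $\Theta=\delta\|z\|_{m-1}+\|F\|_{m-1}$ and note that $\|\ph\|_m\lesssim\|z\|_{m-1}$ by \eqref{eq:hardy}. It suffices to show $\|z\|_{m-1}\lesssim\Theta$.

\smallskip
I) According to \eqref{eq:Yt}, we split $Y_a=Y_a^0+Y_a^1$ with
\[
Y_a^0=-(\partial_t+\Gamma)^{-1}\Gamma N^b(0)\partial_a\partial_b\ph,\qquad Y_a^1=(\partial_t+\Gamma)^{-1}(q_a+\partial_aF_2).
\]
Lemma~\ref{lem:moser} gives $\|Y^1\|_{m-2}+\|\partial_tY^1\|_{m-2}\lesssim\Theta$. Together with \eqref{eq:Y} this yields
\begin{equation}\label{eq:zphi}
\|z\|_{m-1}\lesssim\|\ph\|_m+\Theta .
\end{equation}
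Define the linear, time invariant operator $\cK$ by $\cK\ph=B^a(0)Y_a^0$. Equation \eqref{eq:wave} becomes
\[
L\ph+\cK\ph=\mathcal R:=F_1-B^a(0)Y_a^1-(B^a(z)-B^a(0))Y_a .
\]
The time derivative of the last product is the sum of $(B^a(z)-B^a(0))\partial_aF_2$ and a function of $(z,Dz)$ vanishing to second order. Hence
\begin{equation}\label{eq:R}
\|\mathcal R\|_{m-2}\lesssim\|\partial_t\mathcal R\|_{m-2}\lesssim\Theta .
\end{equation}
We put $\mathfrak m_\pi=(\partial_t+1/\tau_\pi)^{-1}\partial_t$ and define $\mathfrak m_\Pi$ likewise. By \eqref{eq:lin}, the operator $M=L_0+\cK$ equals $h\partial_t^2-\cA_M$, where
\[
\cA_M\ph=K\nabla\div\ph+Z\,\mathfrak m_\Pi\nabla\div\ph+2G\,\mathfrak m_\pi\div(\nabla\ph)^\circ .
\]

\smallskip
II) Let $v=\partial_t^{m-2}\ph$ and $w=\partial_tv$. From \eqref{eq:R} and \eqref{eq:comm} we infer $\|Lv+\cK v\|_1\lesssim\Theta$. Since $\partial_t(\partial_t+\Gamma)^{-1}$ is bounded, we also have $\|\cK v\|_1\lesssim\|D^2\partial_t^{m-3}\ph\|_1\lesssim\|\ph\|_m$. We integrate \eqref{eq:id} for $\mu=0$ against $e^{-2\gamma t}$ over $\Omega_T$. The fluxes on the wall and at time $T$ are bounded by Corollary~\ref{cor:hidden}. Using $\delta\|\ph\|_m\lesssim\Theta$, we obtain
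\begin{equation}\label{eq:up}
\int_{\Omega_T}e^{-2\gamma t}\,\partial_tw\cdot Mw\lesssim\Theta\,(\|\ph\|_m+\Theta).
\end{equation}
For a lower bound we set $s_\Pi=\mathfrak m_\Pi\div w$ and $s_\pi=\mathfrak m_\pi(\nabla w)^\circ$. Then $\div\partial_tw=(\partial_t+1/\tau_\Pi)s_\Pi$ and $(\nabla\partial_tw)^\circ=(\partial_t+1/\tau_\pi)s_\pi$. It follows that
\begin{align*}
\int_\Omega\partial_tw\cdot Mw={}&\frac12\frac d{dt}\int_\Omega\big(h|\partial_tw|^2+K|\div w|^2+Zs_\Pi^2+2G|s_\pi|^2\big)\\
&+\int_\Omega\Big(\frac Z{\tau_\Pi}s_\Pi^2+\frac{2G}{\tau_\pi}|s_\pi|^2\Big).
\end{align*}
So the left-hand side of \eqref{eq:up} dominates $\|\partial_tw\|_0^2+\|s_\pi\|_0^2$. Moreover, $(\nabla w)^\circ=s_\pi+\tau_\pi^{-1}\partial_t^{-1}s_\pi$, and the Dirichlet condition gives $2\|(\nabla w)^\circ\|_0^2=\|\nabla w\|_0^2+\frac13\|\div w\|_0^2$. We conclude that
\begin{equation}\label{eq:top}
\|D\partial_t^{m-1}\ph\|_0^2\lesssim\Theta\,(\|\ph\|_m+\Theta).
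\end{equation}

\smallskip
III) Under the Laplace transform in time, $\mathfrak m_\pi$ and $\mathfrak m_\Pi$ become $1-(1+\tau\lambda)^{-1}$ with $\tau=\tau_\pi$ and $\tau=\tau_\Pi$, respectively. For $\Re\lambda\ge\gamma$ these numbers lie in a compact subset of the open right half-plane. Hence $\cA_M(\lambda)$ is a uniformly strongly elliptic Lam\'e operator. Its inverse $H^r\to H^{r+2}\cap H^1_0$ is holomorphic and uniformly bounded there. By the Paley--Wiener theorem, $\cA_M^{-1}$ is a causal and bounded map from $L^2_\gamma H^r$ to $L^2_\gamma H^{r+2}$. Causality allows us to restrict this estimate to $\Omega_T$. For $0\le j\le m-2$ we thus get
\[
\|\partial_t^j\ph\|_{L^2_\gamma H^{m-j}}\lesssim\|\partial_t^{j+2}\ph\|_{L^2_\gamma H^{m-j-2}}+\|M\ph\|_{m-2}.
\]
Here $M\ph=\mathcal R+(L_0-L)\ph$ satisfies $\|M\ph\|_{m-2}\lesssim\Theta$ by \eqref{eq:R} and Lemma~\ref{lem:moser}. Downward induction on $j$, starting from \eqref{eq:top}, gives $\|\ph\|_m^2\lesssim\Theta(\|\ph\|_m+\Theta)$. So $\|\ph\|_m\lesssim\Theta$, and \eqref{eq:zphi} completes the proof.
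\end{proof}

The second ingredient is the decay in $L^2$. It is stated in Eulerian coordinates and proved in the appendix.

\begin{lem}\label{lem:decay}
There are $\delta_2,c_0>0$ with the following property. Let $U$ be a smooth solution of \eqref{eq:cons}--\eqref{eq:bc} with $\|U\|_{C^1([0,T]\times\overline\Omega)}\le\delta_2$. Let $p(t)$ be the difference of $P(t)$ and its mean over $\Omega$, and set $\cV=(V,p,\Pi,\pi)$. Then
\[
\|\cV(t)\|_{L^2(\Omega)}\lesssim e^{-c_0t}\|\cV(0)\|_{L^2(\Omega)}\qquad\text{for }0\le t\le T .
\]
\end{lem}

We now come to the main result.

\begin{theorem}\label{thm:main}
Let $\Omega\subseteq\R^3$ be a bounded domain with smooth boundary, and assume \eqref{eq:ass}. Let $U_0\in C^\infty(\overline\Omega)$ satisfy the compatibility conditions \eqref{eq:cc}.
\begin{enumerate}
\item There is $\eps_0>0$ such that, if $\|U_0\|_{C^3}\le\eps_0$, the problem \eqref{eq:cons}--\eqref{eq:bc} with $U(0)=U_0$ has a unique solution $U\in C^\infty([0,T]\times\overline\Omega)$ for some $T>0$.
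\item For each $\ell\ge1$ there are $\eps_\ell,c,C>0$ with the following property. If $\|U_0\|_{C^{2\ell+13}}\le\eps\le\eps_\ell$, then the problem has a unique solution $U\in C^\infty([0,\infty)\times\overline\Omega)$, and $\|U(t)\|_{C^\ell}\le C\eps$ for all $t\ge0$. Moreover, there are functions $\rho_\infty$ and $n_\infty$ such that $P_\infty=P(\rho_\infty,n_\infty)$ is constant and
\[
\|(V,P-P_\infty,\Pi,\pi)(t)\|_{C^\ell}+\|(\rho-\rho_\infty,n-n_\infty)(t)\|_{C^{\ell-1}}\le C\eps e^{-ct}.
\]
\item On the set of data in (2), the map $U_0\mapsto U$ is continuous from $C^\infty(\overline\Omega)$ to $C^\infty([0,T]\times\overline\Omega)$ for every $T>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
I) Lemma~\ref{lem:borel} with $r=1$ gives an admissible solution of \eqref{eq:lag} on $\Omega_0$. Theorem~\ref{thm:loc}(2) extends it to some $\Omega_T$, which yields $U$. Any other smooth solution with the same data gives a second solution of \eqref{eq:lag}. If the two agree up to a time $T_1<T$, then the second one is admissible slightly beyond $T_1$. They thus agree on a longer interval by Theorem~\ref{thm:loc}(1). This proves (1), and the same argument gives the uniqueness in (2).

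\smallskip
II) Let $m=\ell+6$ and $\gamma=\min\{1,c_0/(2m-4)\}$. We use Lemma~\ref{lem:borel} with $r=m$. Choose $\delta_*\in(0,\delta_0/2)$ and $\eps_\ell$ so small that Proposition~\ref{prop:slow} and Lemma~\ref{lem:decay} apply whenever
\begin{equation}\label{eq:boot}
\|z\|_{C^1(\Omega_T)}\le\delta_* .
\end{equation}
Assume \eqref{eq:boot} for some $T\ge0$. We work in Lagrangian coordinates. Let $\tilde P(t)$ be the mean of $P$ with respect to $y$, and put $\tilde\cV=(V,P-\tilde P,\Pi,\pi)$. For $0\le t\le T$ consider the slab $S_t=(t-1,t)\times\Omega$. The two results just mentioned imply
\[
\|\tilde\cV\|_{H^{m-1}(S_t)}\lesssim\eps e^{\gamma t},\qquad \|\tilde\cV\|_{L^2(S_t)}\lesssim\eps e^{-c_0t}.
\]
Here we have used that the Jacobian of the flow is close to $1$, and Lemma~\ref{lem:borel} for negative times. By interpolation and Sobolev's embedding in four dimensions,
\begin{equation}\label{eq:dec}
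\|\tilde\cV\|_{C^{\ell+1}(S_t)}\lesssim\|\tilde\cV\|_{H^{m-2}(S_t)}\lesssim\eps e^{-ct},\qquad c=\frac{c_0}{2(m-1)} .
\end{equation}
For $t\ge0$ the system \eqref{eq:lag} says that
\begin{equation}\label{eq:zt}
\partial_tz=\big(DV,\ N^a(z)\partial_aV+R(z)\big),
\end{equation}
where $R(z)$ is a smooth multiple of $(\Pi,\pi)$. By \eqref{eq:boot} and \eqref{eq:dec}, both $\partial_tz$ and $\nabla\partial_tz$ are $O(\eps e^{-ct})$. Integrating in time, we obtain $\|z\|_{C^1(\Omega_T)}\lesssim\eps$ with a constant independent of $T$. For small $\eps_\ell$ this improves \eqref{eq:boot} to $\delta_*/2$. Theorem~\ref{thm:loc} and continuity in $T$ now show that the solution is global and that \eqref{eq:dec} holds for all $t\ge0$.

\smallskip
III) We differentiate \eqref{eq:zt} up to $\ell$ times in space. The highest derivative of $z$ enters linearly, with a coefficient of size $O(\eps e^{-ct})$. Induction and Gronwall's lemma give
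\[
\|z(t)\|_{C^\ell}\lesssim\eps,\qquad \|\partial_tz(t)\|_{C^\ell}\lesssim\eps e^{-ct}.
\]
In particular, $\tilde P(t)$ converges at this rate to a constant $P_\infty$. The flow and its inverse are bounded in $C^{\ell+1}$, so that the bound on $U$ and the decay of $(V,P-P_\infty,\Pi,\pi)$ carry over to Eulerian coordinates. The Eulerian time derivative of $(\rho,n)$ is the Lagrangian one minus $V\cdot\nabla(\rho,n)$. It is therefore $O(\eps e^{-ct})$ in $C^{\ell-1}$, and (2) follows.

\smallskip
IV) Let data as in (2) converge in $C^\infty$. By Lemma~\ref{lem:borel} with $\eps=\eps_\ell$, the forces can be chosen bounded in $C^\infty$. Theorem~\ref{thm:loc}(1) then shows that the solutions are bounded in $C^\infty([0,T]\times\overline\Omega)$. Each accumulation point solves the problem for the limit data, so that (3) is a consequence of uniqueness.
\end{proof}

\begin{rem}\label{rem:final}
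The theorem also holds for fluids without bulk viscosity, such as conformal ones. One deletes $\Pi$ and its equation and sets $Z=0$ in all proofs.

In general the limits $\rho_\infty$ and $n_\infty$ are not constant, because every state of rest with $\Pi=0$, $\pi=0$ and constant pressure is a stationary solution. If $P$ depends only on $\rho$, then $\rho_\infty$ is constant.
\end{rem}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:decay}]
Let $\delta=\|U\|_{C^1}\le\delta_2$, and write $\|\cdot\|$ for the norm of $L^2(\Omega)$. We now evaluate $h,K,G,Z,\tau_\pi,\tau_\Pi$ at the local equilibrium $(\rho,n,0,0)$. These functions differ from positive constants by $O(\delta)$ in $C^1$. We claim that
\begin{align*}
h\partial_tV+\nabla(p+\Pi)+\div\pi&=\mathsf r_1,& \partial_tp+K\div V&=\mathsf r_2,\\
\partial_t\Pi+\Pi/\tau_\Pi+Z\div V&=\mathsf r_3,& \partial_t\pi+\pi/\tau_\pi+2G(\nabla V)^\circ&=\mathsf r_4,
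\end{align*}
with $\|\mathsf r_j\|\lesssim\delta\|\cV\|$. Indeed, at a point where $V$, $\Pi$ and $\pi$ vanish, these equations hold with $P$ in place of $p$ and with zero right-hand sides. So each omitted term is the product of an undifferentiated factor $V$, $\Pi$ or $\pi$ and a factor of size $O(\delta)$. The derivative of the mean of $P$ is also $O(\delta\|\cV\|)$, since $\int K\div V=-\int\nabla K\cdot V$.

The energy $E=\frac12\int_\Omega\big(h|V|^2+p^2/K+\Pi^2/Z+|\pi|^2/(2G)\big)$ is equivalent to $\|\cV\|^2$. Because of \eqref{eq:bc}, it satisfies
\begin{equation}\label{eq:E}
E'\le-c_1\|(\Pi,\pi)\|^2+C\delta\|\cV\|^2
\end{equation}
for some $c_1>0$. We recover the damping of $V$ and $p$ from two further functionals.

Let $\psi\in H^1_0$ solve the Lam\'e system $-\div(\nabla\psi)^\circ=V$, and set $I_1=\int_\Omega\pi:(\nabla\psi)^\circ$. The momentum equation gives $\|\partial_t\psi\|_{H^1}\lesssim\|\partial_tV\|_{H^{-1}}\lesssim\|\cV\|$. Moreover,
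\[
-2\int_\Omega G(\nabla V)^\circ:(\nabla\psi)^\circ=-2\int_\Omega G|V|^2+O(\delta\|V\|^2).
\]
For some $c_2>0$ we thus have
\begin{equation}\label{eq:I1}
I_1'\le-c_2\|V\|^2+C\|\pi\|\,\|\cV\|+C\delta\|\cV\|^2 .
\end{equation}

Next, let $\mathfrak B$ be the Bogovskii operator, see Theorem~10.11 in \cite{FN}. It is a bounded linear right inverse of $\div$ from the $L^2$-functions with mean zero to $H^1_0$. It also satisfies $\|\mathfrak B\div g\|\lesssim\|g\|$ for smooth fields $g$ with $g\cdot\nu=0$ on $\partial\Omega$. Set $I_2=-\int_\Omega hV\cdot\mathfrak Bp$. In the equation $\partial_tp=-\div(KV)+(\nabla K\cdot V+\mathsf r_2)$ both summands have mean zero. Hence $\|\mathfrak B\partial_tp\|\lesssim\|V\|+\delta\|\cV\|$, and the momentum equation yields
\begin{equation}\label{eq:I2}
I_2'\le-\tfrac12\|p\|^2+C\|(V,\Pi,\pi)\|^2+C\delta\|\cV\|^2 .
\end{equation}

We fix $\alpha_2>0$ with $C\alpha_2\le c_2/2$. By \eqref{eq:I1}, \eqref{eq:I2} and Young's inequality, there is $c_3>0$ such that
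\[
(I_1+\alpha_2I_2)'\le-c_3\|\cV\|^2+C\|(\Pi,\pi)\|^2+C\delta\|\cV\|^2 .
\]
Since $|I_1|+|I_2|\lesssim\|\cV\|^2$, the functional $\mathcal E=E+\alpha_1(I_1+\alpha_2I_2)$ is equivalent to $\|\cV\|^2$ for a small $\alpha_1>0$. Choosing first $\alpha_1$ and then $\delta_2$ small enough, we infer from \eqref{eq:E} that $\mathcal E'\le-2c_0\mathcal E$ for some $c_0>0$.
\end{proof}

\end{document}
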